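# Positive Recurrence of Sublinearly Reinforced Random Walk on Regular Trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** The vertex-reinforced random walk is a basic model of a process that learns from its own past, and a classical example of stochastic approximation with parameter dependent Markovian noise. The walk moves to a neighbor with probability proportional to $k^\rho$, where $k-1$ is the number of earlier visits to that neighbor. On a regular tree of degree at least three it escapes at linear speed when $\rho=0$, and it has finite range when $\rho=1$. This paper shows that a third behavior occurs on every regular tree, throughout the range $\rho\in(1/2,1)$. With $\beta=\rho/(1-\rho)$, the following hold with probability one:

- The walk is positive recurrent. The fraction of time spent at a vertex at distance $k$ from the root is eventually $\exp(-\Theta(\beta^k))$, up to a constant factor.
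- The set visited in $n$ steps lies between two balls, each of radius $\log\log n/\log\beta+O(1)$.

The threshold is sharp: positive recurrence fails almost surely when $\rho\le 1/2$.

## 1 Introduction

Much of the theory of self-interacting processes concerns a single question: can a preference for familiar states hold a process in place when the state space is infinite?

The vertex-reinforced random walk (VRRW) of Pemantle [14] is a natural test case. Let $L_n(x)$ denote the number of visits of $X_0,\dots,X_n$ to the vertex $x$. With power weights, the next state is drawn according to

$$
\mathsf P\{X_{n+1}=y\mid X_0,\dots,X_n\}=\frac{(1+L_n(y))^\rho}{\sum_{v\sim X_n}(1+L_n(v))^\rho},\qquad y\sim X_n. \tag{1}
$$

We call a trajectory *positive recurrent* if $\liminf_n L_n(x)/n>0$ for every vertex $x$.

The occupation counts evolve as a stochastic approximation (SA) recursion, driven by a chain whose transition law depends on those counts. Each vertex has its own step-size $k^{-\rho}$. On an infinite graph the step-size restarts whenever a new vertex is found, so the step-sizes used along an infinite range are never square summable. There are plausible arguments for two opposite outcomes on a tree.

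*Argument for escape.* A new vertex has one visited neighbor and several fresh ones. The geometry pushes the walk outward, and sublinear reinforcement is a weak opposing force. For once-reinforced walk the geometry always prevails [6].

*Argument for confinement.* Let $T_x$ be the time spent at $x$ in the continuous-time version of Section 2.1. Formal averaging of the noise gives the mean flow

$$
\frac{d}{d\tau}T_x=\Big((1-\rho)\sum_{y\sim x}T_y\Big)^{\beta},\qquad \beta:=\frac{\rho}{1-\rho}. \tag{2}
$$

Its solutions blow up in finite time when $\rho>1/2$, which suggests concentration. This is only a heuristic. Distant vertices need not share a common clock $\tau$, and a concentrated profile might still travel to infinity.

***Contributions:*** The second outcome is the correct one for $\rho\in(1/2,1)$, whatever the degree $b$ of the tree.

(i) *Positive recurrence.* With probability one, every vertex is visited a positive fraction of the time. These fractions decay doubly exponentially with distance from the root.

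(ii) *Shape of the range.* The visited set is a ball of radius $\log\log n/\log\beta$, up to a bounded error in the radius.

(iii) *Sharpness.* For $\rho\in(0,1/2]$, no vertex has positive lower frequency.

To our knowledge, it was not known whether this walk is recurrent or transient for any $b\ge3$ and $\rho\in(1/2,1)$. The line, $b=2$, is allowed throughout. In that case the point of the results is the frequencies and the size of the range.

***Takeaway.*** A large degree can delay confinement but cannot prevent it. The threshold for positive recurrence does not depend on the degree.

***New approach to analysis:*** Our analysis has points in common with the method that Lauand and Meyn [11] used to remove square summability from SA theory. Following Métivier and Priouret [13], they use Poisson's equation to split the noise into a martingale, a telescoping term, and a term $\Upsilon$ caused by motion of the parameter. They then analyze the structure of $\Upsilon$ by decomposing it again. Almost sure conclusions come from moment bounds of arbitrary order, a device we borrow in Lemma A.2 (i).

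Here each vertex has its own clock $\tau_x$, and the quantity to be decomposed is $\tau_x-\tau_y$. On a tree Poisson's equation has an explicit solution and $\Upsilon$ has a sign. Summation by parts handles weighted clock differences. Bounds of arbitrary order make the estimates simultaneous over a growing set of vertices.

The main new step is to compare vertices when they have the same *remaining* clock $u_x(t)$, regardless of when this happens in real time. This leads to the inequality

$$
\sum_x\sup_t\,u_x(t)^aZ_x(t)\le n^{o(1)}\sum_xu_x(0)^aZ_x(0),\qquad a>\frac1{2\rho-1}, \tag{3}
$$

where $Z_x$ is one plus the number of visits to $x$. Only neighboring clocks need to agree for (3) to hold. It limits the volume of the range, and a reflection argument then shows that the walk cannot drift away.

### 1.1 Literature Survey

**Linear reinforcement.** The SA approach to VRRW on finite graphs is developed in [14, 3]. For $\rho=1$ the walk on $\mathbb Z$ has finite range [15] and is eventually confined to five sites [18]. Volkov [19] proved finite range on trees of bounded degree.

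**Sublinear reinforcement.** Power weights on $\mathbb Z$ were introduced by Volkov [20], who excluded confinement to a finite set for $\rho<1$ and conjectured recurrence. For $\rho<1/2$, a zero-one law is proved in [16] and recurrence in [4, 17]. Localization for weights just below linear is studied in [2]. These papers concern the line and do not give positive recurrence. The closest work in subject is the recent preprint [10] on condensation of sublinear VRRW on regular trees. Nothing from it is used here.

**Sources of the methods.** Continuous-time embeddings of reinforced walks go back to Rubin's construction in [5]. The supermartingale obtained from decreasing resistances appears in [5, 1, 4], with a variant in [17]. Martingales attached to sites are used in [18]. Lemma A.3 is a version of the domino argument of [20, 16]. The proof of (3) is modeled on Levine's concavity method [12]. Appendix D adapts Alexandrov reflection, as used for parabolic equations in [8, 7].

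**Organization:** Section 2 fixes notation and states the results. Section 3 gives two examples, and Section 4 lists open questions. All proofs are in the Appendix.

## 2 Main results

### 2.1 Assumptions and Notation

**Notation:** The root is $o$. A vertex $x$ has depth $|x|$ and, if $x\ne o$, a parent $\pi(x)$.

The walk is embedded in continuous time. The *level* $Z_x(t)$ increases by one at each jump to $x$. The process $X(t)$ jumps to a neighbor $y$ at rate $w_y(t):=Z_y(t)^\rho$. The $n$th jump occurs at time $t_n$, and $t_n\to\infty$ because the total rate after $n$ jumps is $O(n^\rho)$. Define

$$
T_x(t)=\int_0^t\mathbf 1\{X(s)=x\}\,ds,\qquad S_x=\sum_{y\sim x}T_y,\qquad \tau_x(t)=\int_0^t\frac{dT_x}{w_x},\qquad r_{xy}=\frac1{w_xw_y}.
$$

We call $\tau_x$ the *clock* at $x$ and $r_{xy}$ the *resistance* of the edge. Resistances are nonincreasing in time.

Let $\sigma_x$ be the time of the first visit to $x$. When $|x|\ge2$, this visit is called a *discovery*. Let $V_n$ be the number of vertices visited by time $t_n$, and set

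$$
\Gamma_n=\sum_{|x|\ge2,\ \sigma_x\le t_n}\frac1{w_{\pi(x)}(\sigma_x)}.
$$

An event indexed by $n$ holds *with overwhelming probability* (w.o.p.) if its complement has probability $O(n^{-p})$ for every $p$. We write $A\preccurlyeq B$ if, for each $\varepsilon>0$, w.o.p. the bound $A\le n^\varepsilon B$ holds simultaneously for all the vertices and times $t\le t_n$ involved. The letters $c,C$ denote positive constants that may change from line to line.

**Assumptions:**

**(A1)** The graph is the regular tree of degree $b\ge2$.

**(A2)** The walk follows (1) with $X_0=o$ and $\rho\in(0,1)$. Thus $Z_o(0)=2$, and $Z_x(0)=1$ for $x\ne o$.

### 2.2 Exponents Above One Half

**Theorem 2.1.** *Suppose (A1) and (A2) hold with $\rho\in(1/2,1)$. With probability one there are random constants $c,C\in(0,\infty)$ such that, for all large $n$:*

*(i) For every vertex $x$,*

$$
\big\lfloor n\exp(-C\beta^{|x|})\big\rfloor\le L_n(x)\le Cn\exp(-c\beta^{|x|}). \tag{4}
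$$

*In particular, the walk is positive recurrent.*

*(ii) The visited set contains the ball about $o$ of radius $\log\log n/\log\beta-C$, and is contained in the ball of radius $\log\log n/\log\beta+C$.*

Part (ii) follows from (4), since $L_n(x)$ is an integer. The proof of (4) is tied to two bounds on volume.

**Theorem 2.2.** *Under the assumptions of Theorem 2.1,*

*(i) $V_n\preccurlyeq1+\Gamma_n$.*

*(ii) $\mathsf E[\Gamma_n]\le(\log n)^C$ for $n\ge3$, where $C$ depends only on $b$ and $\rho$.*

Appendix C proves Theorem 2.2 (i), and shows that the event

$$
\mathcal C:=\{\log V_n/\log n\to0\}
$$

has positive probability. Appendix D establishes (4) on $\mathcal C$. These two facts give Theorem 2.2 (ii) in Appendix E, and hence $\mathsf P(\mathcal C)=1$.

### 2.3 Exponents At Most One Half

**Theorem 2.3.** *Suppose (A1) and (A2) hold with $\rho\in(0,1/2]$. With probability one, $\liminf_nL_n(x)/n=0$ for every $x$.*

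The proof is in Appendix F.

## 3 Examples

*The exponent $2/3$.* Here $\beta=2$, and the radius of the range is $\log_2\log n+O(1)$. When $b=3$ the number of visited vertices is therefore of order $\log n$. For general $b\ge3$ and $\rho\in(1/2,1)$ it is of order $(\log n)^{\log(b-1)/\log\beta}$.

*Large degree.* The first $k$ steps all lead away from the root with probability at least $(1-2/(b+1))^k$. For large $b$ the walk therefore begins ballistically. By Theorem 2.1 it nevertheless returns to the root, and eventually spends a positive fraction of its time there.

## 4 Conclusions

For $\rho\in(0,1)$, the walk on a regular tree is positive recurrent exactly when $\rho>1/2$. This is also the range in which the mean flow blows up. Several questions are not settled here.

- Do the frequencies $L_n(x)/n$ converge? Theorem 2.1 gives only upper and lower bounds.
- Does Theorem 2.1 hold on $\mathbb Z^d$ for $d\ge2$? On a graph with cycles the term $\Upsilon$ loses its sign.
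- For $b\ge3$ and $\rho\le1/2$, when is the walk transient?
- What happens on irregular trees, where reflections are unavailable?

# Appendix

In Appendices A–E we assume $\rho\in(1/2,1)$, so that $\beta>1$.

## A Markovian Background

We need a slightly larger class of initial conditions. Fix a neighbor $o'$ of $o$. We allow $X(0)=o$ together with any levels satisfying

$$
Z_x(0)-N\,\mathbf 1\{x\in\{o,o'\}\}\in\{1,2\}\quad\text{for all }x, \tag{5}
$$

where $N\ge0$ is an integer. This is the state reached from a condition with $N=0$ after $2N$ steps back and forth along the edge $oo'$. Accordingly we number the jumps from $2N+1$, so that $t_{2N}=0$. In Appendices A–C all estimates are uniform over the conditions (5) with $2N\le n$.

For union bounds, vertices are *labelled* $1,2,\dots$ in the order in which they first become occupied by, or adjacent to, the walk. At most $(b+1)V_n$ labels are used by time $t_n$. The processes $T_x,S_x,Z_x$ are constant until $x$ is labelled. Hence the martingales below remain martingales when $x$ is specified by its label.

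Let $A$ be an increasing pure-jump process with predictable jump sizes in $[0,1]$ and continuous compensator $\widehat A$, both started at zero. For $|\lambda|\le1$ the process $\exp(\lambda(A-\widehat A)-\lambda^2\widehat A)$ is a supermartingale, since $e^z\le1+z+z^2$ for $|z|\le1$. Therefore

$$
\mathsf P\big\{|A-\widehat A|>\lambda\widehat A+k/\lambda\text{ at some time}\big\}\le2e^{-k},\qquad0<\lambda\le1. \tag{6}
$$

Let $J_{xy}(s,t)$ count the jumps from $x$ to $y$ in $(s,t]$. Let $R_{xy}(s,t)$ be the sum of the values of $r_{xy}$ just before those jumps. Their compensators are

$$
\widehat J_{xy}(s,t)=\int_s^tw_y\,dT_x=\int_s^tw_xw_y\,d\tau_x,\qquad\widehat R_{xy}(s,t)=\tau_x(t)-\tau_x(s).
$$

**Lemma A.1.** *For each $\varepsilon>0$, w.o.p. the following hold for all $x\sim y$, all $s\le t\le t_n$, and all $\eta\in[n^{-2},1]$:*

$$
|J_{xy}-\widehat J_{xy}|\le\eta\widehat J_{xy}+n^\varepsilon/\eta,\qquad|R_{xy}-\widehat R_{xy}|\le\eta\widehat R_{xy}+n^\varepsilon r_{xy}(s)/\eta.
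$$

*Proof.* First take $s=t_i$. Apply (6), with $k=n^{\varepsilon/2}$, to $J_{xy}(s,\cdot)$ and to $R_{xy}(s,\cdot)/r_{xy}(s)$. Take a union bound over $i$, the label of $x$, the neighbor $y$, and dyadic values of $\lambda\ge n^{-2}/2$.

For $s\in(t_i,t_{i+1})$ there is no jump in $(t_i,s]$. The case $\lambda=1/2$ then bounds the normalized compensator over this interval by $4k$, which extends the result to all $s$. ∎

The *remaining clock* for the horizon $n$ is

$$
u_x(t):=\tau_x(t_n)-\tau_x(t),\qquad t\le t_n.
$$

**Lemma A.2.** *The following bounds hold.*

*(i) $|Z_x^{1-\rho}-Z_x(0)^{1-\rho}-(1-\rho)S_x|\preccurlyeq1$.*

*(ii) $Z_x\le(b+2)\max_{v\sim x}Z_v$ at all times.*

*(iii) $u_x\preccurlyeq Z_x^{1-2\rho}$. Moreover, if $s$ is a finite stopping time and $x=X(s)$, then*

$$
\mathsf E[\tau_x(\infty)-\tau_x(s)\mid\mathcal F_s]\le CZ_x(s)^{1-2\rho}.
$$

*(iv) For each $\varepsilon>0$, w.o.p. the following holds up to time $t_n$ for all $x\sim y$, excluding $x\in\{o,o'\}$ if $N>0$:*

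$$
Z_x\le C(Z_y+n^\varepsilon)^{1-\rho}\max_{v\sim x}Z_v^\rho. \tag{7}
$$

*The constants $C$ depend only on $b$ and $\rho$.*

*Proof.* (i) Jumps to $x$ have intensity $w_x\,dS_x$. Hence $\sum_{k=Z_x(0)}^{Z_x(t)-1}k^{-\rho}-S_x(t)$ is a martingale, with quadratic variation at most $\sum_kk^{-2\rho}$. By the Burkholder–Davis–Gundy inequality its supremum is bounded in $L_p$ for every $p$. Apply Markov's inequality and a union bound over labels.

(ii) Each jump to $x$ comes from a neighbor $v$, and there have been at most $Z_v-Z_v(0)+1$ jumps from $v$. With (5) this gives $Z_x\le2+\sum_{v\sim x}Z_v$.

(iii) A visit to $x$ at level $k$ lasts for a time $E/\sum_{v\sim x}w_v$, where $E$ is a fresh standard exponential variable. By (ii) it adds at most $CEk^{-2\rho}$ to $\tau_x$. Sum over $k$. For the first claim, use that the largest of the first $n$ exponential variables is $\preccurlyeq1$.

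(iv) By Lemma A.1,

$$
Z_x\le3+\sum_{v\sim x}J_{xv}(0,t)\le2b\,T_x\max_{v\sim x}w_v+Cn^\varepsilon.
$$

By (i), $T_x\le S_y\le C(Z_y^{1-\rho}+n^\varepsilon)$. The bound (7) follows because $\varepsilon$ is arbitrary. ∎

The next lemma shows that a high level at the boundary of the range forces a much higher level nearby.

**Lemma A.3.** *For each $\delta>0$ there is $k$ such that w.o.p. the following holds. If $|v|>k$ and $v$ has an unvisited child at a time $t\le t_n$, then there is a nearest-neighbor path $v=x_1,\dots,x_k$ on which, at time $t$,*

$$
\min_iZ_{x_i}\ge n^{-\delta}Z_v,\qquad Z_{x_k}\ge n^{-\delta}w_v^{1/(2\rho-1)}.
$$

*Proof.* Let $x_0$ be the unvisited child. For $i\ge1$ let $x_{i+1}$ be a neighbor of $x_i$ of maximal level. Put $\ell_i=\log Z_{x_i}/\log n\in[0,2]$. For large $n$ we have $\ell_0\le\varepsilon$, and (7) gives

$$
\ell_{i+1}-\ell_i\ge\beta^{-1}(\ell_i-\ell_{i-1})-2\varepsilon.
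$$

It follows that $\ell_i\ge\ell_1(1-\beta^{-i})/(1-\beta^{-1})-Ci\varepsilon$. Since $1-\beta^{-1}=(2\rho-1)/\rho$, it suffices to choose $k$ large and then $\varepsilon$ small. ∎

## B Noise Decomposition

Fix an edge $xy$, write $r=r_{xy}$, and let $\chi$ be the indicator of the side of the tree containing $y$. With the weights frozen, the generator maps $r\chi$ to $\mathbf 1_x/w_x-\mathbf 1_y/w_y$. This solves Poisson's equation for the difference of the two clocks, and gives

$$
\tau_x(t)-\tau_y(t)=-M(t)+\big[r\,\chi(X)\big]_0^t+\Upsilon(t),\qquad\Upsilon(t)=-\int_0^t\chi(X)\,dr\ \ge0,
$$

where $M$ is a martingale. The last two terms add up to $R_{xy}(0,t)-R_{yx}(0,t)$. We need the following weighted version.

**Lemma B.1.** *Let $s$ be a stopping time, and let $\phi\ge0$ be adapted and nondecreasing after $s$, changing only at jumps. Let $\phi_i,r_i$ be the values just before the $i$th crossing of the edge in $(s,t]$, and set $\phi_0=0$. Then*

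$$
\int_s^t\phi\,(d\tau_x-d\tau_y)=D^\phi(t)-M^\phi(t),\qquad|D^\phi(t)|\le\sum_ir_i(\phi_i-\phi_{i-1}),
$$

*where $M^\phi$ is a local martingale with $\langle M^\phi\rangle(t)=\int_s^t\phi^2r\,(d\tau_x+d\tau_y)$.*

*Proof.* Set $D^\phi=\sum_i\pm\phi_ir_i$, with the plus sign for jumps from $x$ to $y$. Compensation gives the identity and the bracket. On a tree the signs alternate. Decompose once more:

$$
D^\phi=\sum_l(\phi_l-\phi_{l-1})\sum_{i\ge l}\pm r_i.
$$

The inner sum is at most $r_l$ in absolute value, because $r_i$ is nonincreasing. ∎

**Lemma B.2.** *(i) For each $\varepsilon>0$, w.o.p. the following holds up to time $t_n$, for all $x\sim y$ and $\eta\in[1/n,1]$:*

$$
u_y\le(1+\eta)u_x+n^\varepsilon r_{xy}/\eta.
$$

*(ii) For each $\varepsilon>0$, w.o.p. the following holds up to time $t_n$, for all nearest-neighbor paths $x_0,\dots,x_L$ with $1\le L\le n$:*

$$
u_{x_L}\le3u_{x_0}+n^\varepsilon L^2\max_ir_{x_ix_{i+1}}.
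$$

*(iii) For every finite stopping time $s$ and every vertex $v$,*

$$
\mathsf E[\tau_v(\infty)-\tau_v(s)\mid\mathcal F_s]\le CZ_{X(s)}(s)^{1-2\rho}.
$$

*Proof.* Alternation gives $|R_{xy}(t,t_n)-R_{yx}(t,t_n)|\le r_{xy}(t)$. Part (i) now follows from Lemma A.1, applied with $\eta/3$ and $\varepsilon/2$. Part (ii) follows by iterating (i) with $\eta=1/L$.

For (iii), let $xy$ be an edge on the path from $X(s)$ to $v$, directed towards $v$. Its first crossing after $s$, if any, is from $x$ to $y$. Thus $R_{yx}(s,\infty)\le R_{xy}(s,\infty)$. Taking conditional expectations, the expected future clock at $y$ is at most that at $x$. Iterate along the path and use Lemma A.2 (iii). ∎

## C Volume Bounds

We begin with the precise form of (3).

**Proposition C.1.** *Let $a>1/(2\rho-1)$ and put $M_x=\sup_{t\le t_n}u_x(t)^aZ_x(t)$. Then*

$$
\sum_xM_x\preccurlyeq\sum_xu_x(0)^aZ_x(0)\preccurlyeq1+\Gamma_n.
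$$

*Proof.* Fix a small $h>0$, depending only on $a$ and $\rho$. For $j\in\mathbb Z$ put

$$
s_j=e^{-jh},\quad\Delta_j=s_j-s_{j+1},\quad A_j=\{x:u_x(0)\ge s_j\},\quad\vartheta_j(x)=\inf\{t\ge0:u_x(t)\le s_j\}.
$$

The sets $A_j$ are increasing, consist of visited vertices, and are empty for $j$ sufficiently negative. Let $z_j(x)=Z_x(\vartheta_j(x))$ for $x\in A_j$, and $z_j(x)=0$ otherwise. Define

$$
F_j(x)=\sum_{y\sim x}z_j(x)^\rho z_j(y)^\rho,\quad H_j=\sum_xF_j(x),\quad\mu_j=\sum_xz_j(x),\quad\nu_j=\sum_{x\in A_j}Z_x(0).
$$

Write $K=n^\varepsilon$. By Lemma B.2 (i), w.o.p. we have for all $x\sim y$,

$$
u_x(t)\ge Kr_{xy}(t)\quad\Longrightarrow\quad u_y(t)>e^{-h}u_x(t). \tag{8}
$$

By Lemma A.1, w.o.p. the increase of $Z_x$ over any interval lies between $e^{-h}I-K$ and $e^hI+K$. Here $I=\sum_{y\sim x}\int w_xw_y\,d\tau_x$ over that interval.

*Step 1: two difference inequalities.* We claim that

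$$
z_{j+1}(x)-z_j(x)\le e^h\Delta_jF_{j+2}(x)+CKZ_x(0),\qquad x\in A_{j+1}, \tag{9}
$$

$$
z_{j+1}(x)-z_j(x)\ge e^{-h}\Delta_jF_{j-1}(x)-CK,\qquad x\in A_j. \tag{10}
$$

Both concern the interval $[\vartheta_j(x),\vartheta_{j+1}(x)]$.

For (9), on this interval $u_x\ge s_{j+1}$ and $\tau_x$ increases by at most $\Delta_j$. At each time, either $w_xw_y<K/s_{j+1}$, or (8) gives $u_y>s_{j+2}$. In the second case $Z_y\le z_{j+2}(y)$. Hence $I\le\Delta_jF_{j+2}(x)+bK$. The term $Z_x(0)$ in (9) accounts for the case $x\notin A_j$.

For (10), the clock $\tau_x$ increases by exactly $\Delta_j$. Let $y\in A_{j-1}$ be a neighbor of $x$. If $\vartheta_{j-1}(y)\le\vartheta_j(x)$, then $w_xw_y\ge z_{j-1}(x)^\rho z_{j-1}(y)^\rho$ throughout the interval. Otherwise, at time $\vartheta_{j-1}(y)$ we have $u_y=s_{j-1}$ and $u_x\le e^{-h}u_y$. Then (8), with $x$ and $y$ exchanged, gives $z_{j-1}(x)^\rho z_{j-1}(y)^\rho\le K/s_{j-1}$. Hence $I\ge\Delta_jF_{j-1}(x)-bK$.

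*Step 2: convexity.* Let $G_j(x)$ be the positive part of the right side of (10), and note that $G_j(x)\le\Delta_jF_j(x)$. The $z_j$ are nondecreasing in $j$, and $z'^\rho-z^\rho\ge\rho z^\rho\log(z'/z)$. Therefore

$$
\Delta_j(H_{j+1}-H_j)\ge2\rho\sum_{x\in A_j}\Delta_jF_j(x)\log\frac{z_{j+1}(x)}{z_j(x)}\ge2\rho\sum_{x\in A_j}G_j(x)\log\Big(1+\frac{G_j(x)}{z_j(x)}\Big).
$$

The convex function $g\log(1+g)$ lies above its tangent at $g=ah$, so it is at least $(2-O(h))ahg-a^2h^2$. Consequently,

$$
\Delta_j(H_{j+1}-H_j)\ge2\rho\Big[(2-O(h))\,ah\,\Delta_jH_{j-1}-a^2h^2\mu_j\Big]-CK\nu_j. \tag{11}
$$

*Step 3: summation.* Introduce the finite sums

$$
P=\sum_js_j^a\Delta_jH_j,\qquad Q=\sum_js_j^a\mu_j,\qquad W=\sum_js_j^a\nu_j.
$$

Multiplying (9) and (11) by $s_j^a$ and summing gives

$$
ahQ\le(1+O(h))P+CKW,
$$

$$
(e^{(a+1)h}-1)P\ge2\rho\big[(2-O(h))ahP-a^2h^2Q\big]-CKW.
$$

Together these imply $(2\rho a-a-1-O(h))\,hP\le CKW$. Since $2\rho a>a+1$, a small fixed $h$ yields $P,Q\le CKW$.

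Summing geometric series gives $W\le C\sum_xu_x(0)^aZ_x(0)$. If $s_j<u_x(t)\le s_{j-1}$ then $Z_x(t)\le z_j(x)$, so $\sum_xM_x\le e^{ah}Q$. This proves the first inequality.

*Step 4: the source terms.* Vertices with $|x|\le1$ contribute $\preccurlyeq1$, by Lemma A.2 (iii). Let $x$ be discovered from $v=\pi(x)$. Lemma B.2 (i) and Lemma A.2 (iii), applied at time $\sigma_x$, give

$$
u_x(0)=u_x(\sigma_x)\preccurlyeq Z_v(\sigma_x)^{1-2\rho}+Z_v(\sigma_x)^{-\rho}\le2Z_v(\sigma_x)^{1-2\rho}.
$$

Hence $u_x(0)^aZ_x(0)\preccurlyeq1/Z_v(\sigma_x)\le1/w_v(\sigma_x)$. ∎

The next two proofs use an elementary bound, obtained by splitting according to the dyadic range of $w_x$. For any interval $I\subset[0,t_n]$,

$$
\int_Iw_x\,d\tau_x\le C\log n\cdot\sup_{t\in I}w_x(t)u_x(t). \tag{12}
$$

**Proof of Theorem 2.2 (i), for all initial conditions (5).** Fix a small $\delta>0$ and put $a=\delta+1/(2\rho-1)$. Let $k$ be given by Lemma A.3 for $\delta/4$.

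At most $n^\delta\Gamma_n+C$ discoveries are made from a parent $v$ with $w_v<n^\delta$ or $|v|\le k$. For $|v|>k$, let $I_v$ be the interval of times up to $t_n$ at which $w_v\ge n^\delta$ and $v$ has an unvisited child. Put $B_v=\sup_{I_v}w_vu_v$, with $B_v=0$ if $I_v$ is empty. The remaining discoveries have compensator at most $2b\sum_v\int_{I_v}w_v\,d\tau_v$. By (6) and (12),

$$
V_n\preccurlyeq n^\delta(1+\Gamma_n)+\sum_vB_v.
$$

The terms with $B_v\le n^{-\delta/4}$ total at most $n^{-\delta/4}V_n$, and can be absorbed on the left.

For any other $v$, choose $t\in I_v$ with $w_vu_v\ge B_v/2$, and take the path of Lemma A.3. Its resistances at time $t$ are at most

$$
n^{\delta/2}w_v^{-2}\le n^{-\delta/2}w_v^{-1}\le2n^{-\delta/4}u_v.
$$

Lemma B.2 (ii) now gives $u_{x_k}\ge u_v/4$. Therefore

$$
M_{x_k}\ge c\,(B_v/w_v)^a\,n^{-\delta/4}w_v^{1/(2\rho-1)}\ge n^{-C\delta}B_v,
$$

where $C$ depends only on $\rho$. Each vertex serves as $x_k$ for at most $b^k$ choices of $v$. Proposition C.1 yields $V_n\preccurlyeq n^{C\delta}(1+\Gamma_n)$, and $\delta$ is arbitrary. ∎

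We next show that while the range is small, every discovery is made from a parent of large weight. Write $\Theta=\sum_x\tau_x$ for the total clock.

**Lemma C.2.** *Let $0<6\delta<\min(\kappa,\,2\rho-1-\kappa)$. With probability at least $1-Cn^{-\delta}$, the following hold for every $m\in[n,2n)$ with $V_m\le n^\delta$:*

*(i) Jump $m+1$ is not a discovery from a parent of weight less than $n^\kappa$.*

*(ii) $\Theta(t_{m+1})-\Theta(t_n)\le n^{4\delta-\kappa}$.*

*Proof.* Remaining clocks are taken with horizon $2n$. Call a discovery *early* if the parent has weight less than $n^\kappa$. Let $s$ be the first time that the occupied vertex has level at least $n^{1-\delta}/2$. The levels of the visited vertices sum to at least $n/2$ at time $t_n$, so $V_n\le n^\delta$ implies $s\le t_n$.

Let $\zeta$ be the minimum of three times: $t_{2n}$, the first time more than $n^\delta$ vertices have been visited, and the first early discovery after $s$. We work on the event $\{s<\zeta\}\in\mathcal F_s$.

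Call a vertex *old* if it has been visited by time $s$ or has depth at most one. By Lemma B.2 (iii) and Markov's inequality, outside an event of probability $Cn^{-\delta}$,

$$
\sum_{v\text{ old}}u_v(s)\le U:=n^{1-2\rho+3\delta}.
$$

Let $x$ be discovered in $(s,\zeta)$. The path to $x$ from its last old ancestor has length at most $n^\delta$. From time $\sigma_x$ on, every vertex on this path except possibly $x$ has weight at least $n^\kappa$. Lemma B.2 (ii) gives

$$
u_x(t)\preccurlyeq U+\frac{n^{2\delta-\kappa}}{\min(w_x(t),n^\kappa)},\qquad t\ge\sigma_x.
$$

Summing over vertices, $\Theta(\zeta)-\Theta(s)\preccurlyeq n^{3\delta-\kappa}$. By (12), the compensator of the number of early discoveries in $(s,\zeta]$ is at most

$$
2b\sum_x\int_s^\zeta w_x\mathbf 1\{w_x<n^\kappa\}\,d\tau_x\preccurlyeq n^\delta(n^\kappa U+n^{2\delta-\kappa})\le2n^{-2\delta}.
$$

A counting process jumps before its compensator exceeds $n^{-\delta}$ with probability at most $n^{-\delta}$. So, outside probability $Cn^{-\delta}$, there is no early discovery at $\zeta$. In that case $\zeta\ge t_{m+1}$ for every $m$ in the statement, and both claims follow. ∎

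**Corollary C.3.** *$\mathsf P(\mathcal C)>0$ for every initial condition (5) with $N=0$.*

*Proof.* With positive probability the first $2N$ steps cross $oo'$, so it suffices to treat one large $N$. Fix $\kappa,\delta$ as in Lemma C.2 and put $n_j=2^jN$ for $j\ge1$. With probability tending to one as $N\to\infty$, the conclusion of that lemma holds for every $n_j$, and $V_m\le m^{\delta/2}(1+\Gamma_m)$ for every $m\ge2N$.

On this event we show by induction that $\Gamma_m\le1$. Suppose this holds up to $m$. Then $V_{m'}\le n_j^\delta$ whenever $m'\le m$ and $n_j\le m'<2n_j$. Lemma C.2 (i) gives

$$
\Gamma_{m+1}\le\sum_{j\ge1}(n_j^\delta+1)n_j^{-\kappa}\le1.
$$

Theorem 2.2 (i) and the Borel–Cantelli lemma show that $\mathcal C$ holds almost surely on this event. ∎

## D Reflection

In this appendix the initial condition is any one satisfying (5) with $N=0$. All statements hold almost surely on $\mathcal C$.

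For $n$ a power of two, *block $n$* is the interval $[t_n,t_{2n}]$. The letter $K$ denotes a random quantity of size $n^{o(1)}$, which may change from line to line but does not depend on the vertices involved. By the Borel–Cantelli lemma, the bounds of Lemmas A.1 and A.2 hold at all times up to $t_{2n}$, with $K$ in place of $n^\varepsilon$. Lemma C.2 (ii), with $\kappa\uparrow2\rho-1$, gives

$$
\Theta(t_{2n})-\Theta(t_n)\le Kn^{1-2\rho}. \tag{13}
$$

Write $[x,y]$ for the set of vertices on the path from $x$ to $y$.

**Lemma D.1.** *Let $0<\varepsilon<(2\rho-1)/24$. In block $n$ put $\phi_{xy}=\min(w_y,\ n^\varepsilon\min_{v\in[x,y]}w_v)$. For all large $n$, all $x,y$, and all $t$ in the block,*

$$
\Big|\int_{t_n}^t\phi_{xy}\,(d\tau_x-d\tau_y)\Big|\le n^{-\varepsilon}.
$$

*Proof.* Put $\kappa=(2\rho-1)/2$. Stop when $\Theta-\Theta(t_n)$ exceeds $n^{-\kappa}$, or when more than $n^\varepsilon$ vertices have been visited. On $\mathcal C$ this does not happen in block $n$ for large $n$. The probability that an edge of resistance above $n^{-\kappa/2}$ is crossed before stopping is at most $bn^{-\kappa/2}$. We exclude this event.

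While $x$ or $y$ is unvisited we have $\phi_{xy}\le2n^\varepsilon$, and these times contribute at most $2n^{\varepsilon-\kappa}$. Specify $x$ and $y$ by their ranks in the order of first visits, which leaves at most $n^{2\varepsilon}$ choices. Once both are visited, apply Lemma B.1 on each edge of $[x,y]$ and add. On these edges $\phi_{xy}^2r\le n^{2\varepsilon}$.

The total martingale has bracket at most $2n^{2\varepsilon-\kappa}$. By Doob's inequality it stays below $n^{-2\varepsilon}$ in absolute value for all choices of $x,y$, outside probability $2n^{8\varepsilon-\kappa}$. On each of the at most $n^\varepsilon$ edges,

$$
|D^\phi|\le\int_0^\infty\min(n^{-\kappa/2},\,n^{2\varepsilon}z^{-2})\,dz=2n^{\varepsilon-\kappa/4}.
$$

These contributions total less than $n^{-\varepsilon}$. The exceptional probabilities are summable over powers of two. ∎

Call $(x,y)$ a *pair with mirror $m$* if the vertex $m$ is the midpoint of $[x,y]$, the vertex $y$ is a strict descendant of $m$, and $x$ lies outside the subtree of $m$. It is a *$d$-pair* if $|m|\ge d$.

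Regularity of the tree enters through a matching of neighbors. The two neighbors of $x$ and $y$ lying in $[x,y]$ either form a pair with mirror $m$, or both equal $m$. The other $b-1$ neighbors of $x$ can be matched with the children of $y$, giving further pairs with mirror $m$.

Our first goal is the ordering

$$
T_y\le T_x+1\quad\text{for all $d$-pairs }(x,y). \tag{14}
$$

**Lemma D.2.** *There are constants $C$ and $\theta\in(0,1)$, depending only on $b$ and $\rho$, with the following property. Suppose (14) holds on $[0,t]$, with $t$ in block $n$. Then at time $t$,*

*(i) $Z_y\le CZ_v+K$ for every $d$-pair $(x,y)$ and every $v\in[x,y]$.*

*(ii) $S_x-T_m\ge\theta S_x-K$ whenever $|m|\ge d$ and $x=\pi(m)$.*

*Here $K$ does not depend on $d$.*

*Proof.* (i) Matching neighbors gives $S_y\le S_x+b$. By Lemma A.2 (i), $Z_y\le CZ_x+K$ for every $d$-pair. If $v\in[x,y]$ is at positive even distance from $y$, then $(v,y)$ is a $d$-pair. If the distance is odd, then for each neighbor $y'$ of $y$, either $y'=v$ or $(v,y')$ is a $d$-pair. Now use Lemma A.2 (ii).

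(ii) Each child of $m$ forms a $d$-pair with $x$. By Lemma A.2 (ii), $Z_m\le CZ_x+K$ on $[0,t]$. Let $Z'$ be the largest level among the neighbors of $x$ other than $m$. Then (7) gives

$$
Z_x\le C(Z'+K)^{1-\rho}(Z'+Z_x+K)^\rho,
$$

and hence $Z_x\le C(Z'+K)$. Therefore $Z_m\le CZ'$ from the time $Z_x$ exceeds a suitable $K$ until time $t$.

Let $J'$ count the jumps up to time $t$ from $x$ to neighbors other than $m$. Lemma A.1, applied on the interval just described, gives $J_{xm}(0,t)\le CJ'+K$. Thus $Z_x\le CJ'+K$. Crossings of each edge alternate, so Lemma A.1 also gives

$$
J'\le b+\sum_{v\sim x,\,v\ne m}J_{vx}(0,t)\le2w_x(S_x-T_m)+K.
$$

Dividing by $w_x$, we obtain $Z_x^{1-\rho}\le C(S_x-T_m)+K$. Lemma A.2 (i) completes the proof. ∎

Define the increasing function

$$
\Psi(q)=q^\beta\Big(\frac{1+q}2\Big)^{1-\beta},\qquad0\le q\le1.
$$

It satisfies $\Psi(q)<q$ on $(0,1)$, $\Psi'(1)=(\beta+1)/2>1$, and $2\Psi(q)\le(2q)^\beta$. Fix $\varepsilon$ as in Lemma D.1, and so small that $(\beta+2)\varepsilon<(2\rho-1)\theta/2$. For a visited vertex $y\ne o$, let $\iota(y)\ge|y|$ be the step of its first visit, and put $e_y=\iota(y)^{-\varepsilon/2}$.

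**Lemma D.3.** *For all sufficiently large $d$ the following holds. Suppose (14) holds on $[0,t]$, and $(x,y)$ is a $d$-pair with $\sigma_y\le t$. Suppose $q$ is a measurable function of time such that, at each time in $[\sigma_y,t]$ lying in block $n$,*

$$
S_y\le qS_x+n^\varepsilon,\qquad0\le q\le1-n^{-(1-\rho)(1-\theta/2)}.
$$

*Then $T_y(t)\le\int_{\sigma_y}^t\Psi(q)\,dT_x+e_y/4$.*

*Proof.* Only blocks with $n\ge\iota(y)/2\ge d/2$ are involved. By Lemma A.2 (i), $Z_y^{1-\rho}\le qZ_x^{1-\rho}+3n^\varepsilon$. Raise this to the power $\beta$, using the convexity bound

$$
(A+B)^\beta\le\lambda^{1-\beta}A^\beta+(1-\lambda)^{1-\beta}B^\beta,\qquad\lambda=(1+q)/2.
$$

Since $(1-\rho)(\beta-1)=2\rho-1$, we obtain

$$
w_y\le\Psi(q)w_x+Cn^{(2\rho-1)(1-\theta/2)+\beta\varepsilon}.
$$

Lemma D.2 (i) shows that $\phi_{xy}=w_y$. On the part of $[\sigma_y,t]$ in block $n$, Lemma D.1 and (13) give

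$$
\int dT_y=\int w_y\,d\tau_y\le\int w_y\,d\tau_x+2n^{-\varepsilon}\le\int\Psi(q)\,dT_x+3n^{-\varepsilon}.
$$

The errors sum to at most $C\iota(y)^{-\varepsilon}\le e_y/4$. ∎

**Proposition D.4.** *There is a random $d_0<\infty$ such that (14) holds at all times with $d=d_0$.*

*Proof.* For each mirror $m$ put $\gamma_m=\frac12(1+T_{\pi(m)})^{\theta-1}$, which is nonincreasing in time. We prove the stronger statement

$$
T_y<(1-\gamma_m)T_x+1\quad\text{for all $d_0$-pairs.} \tag{15}
$$

Only finitely many pairs have $T_y>0$ at any finite time. If (15) fails, there is therefore a first time $t$ at which equality holds for some pair $(x,y)$. On $[0,t]$ the ordering (14) holds. Also $T_{\pi(m)}\le S_m\le Cn^{1-\rho}$ in block $n$. So both $q=1-\gamma_m$ and $q=1-\theta\gamma_m$ lie in the range required by Lemma D.3, once $d_0$ is large.

Suppose $x\ne\pi(m)$. Matching neighbors gives $S_y\le(1-\gamma_m)S_x+b$. Lemma D.3 and the monotonicity of $\gamma_m$ give

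$$
T_y(t)\le(1-\gamma_m(t))T_x(t)+\tfrac14.
$$

Suppose $x=\pi(m)$. Matching neighbors and Lemma D.2 (ii) give

$$
S_y\le T_m+(1-\gamma_m)(S_x-T_m)+b\le(1-\theta\gamma_m)S_x+K.
$$

With $T=T_x(t)$, Lemma D.3 yields

$$
T_y(t)\le T-\frac\theta2\int_0^T(1+s)^{\theta-1}ds+\frac14=T-\frac12(1+T)^\theta+\frac34\le(1-\gamma_m(t))T+\frac34.
$$

Both cases contradict equality in (15). ∎

With the ordering available, the same argument produces a fixed relative gap, which $\Psi$ then amplifies.

**Proposition D.5.** *Let $T^*=\max_xT_x$. There are random constants $c,C$ such that, at all times and for all visited $y\ne o$,*

$$
T_y\le Ce^{-c\beta^{|y|}}T^*+e_y. \tag{16}
$$

*Proof.* Since $\Psi'(1)>1$, we can choose an integer $L\ge2$ and then $\eta\in(0,1/L)$ with

$$
\Psi(1-\eta(L-1))\le1-\eta L.
$$

Put $q_{j,0}=q_{j,1}=1-\eta\min(j,L)$, and $q_{j,i}=\Psi(q_{j,i-1})$ for $i\ge2$. A pair $(x,y)$ has *type* $(j,i)$ if the path from its mirror to $x$ takes $j\ge1$ steps towards the root and then $i\ge0$ steps away from it.

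Let $d_1=d_0+L$. We claim that $T_y<q_{j,i}T_x+e_y$ for every $d_1$-pair of type $(j,i)$ with $y$ visited. Consider a first time of equality, and match neighbors up to that time. There are three cases.

- If $i\ge1$, the matched pairs have types $(j,i\pm1)$. Hence $S_y\le q_{j,i-1}S_x+b$.
- If $i=0$ and $j\ge L$, every matched pair has first index at least $L-1$. Hence $S_y\le(1-\eta(L-1))S_x+b$.
- If $i=0$ and $j<L$, then $|x|>d_0$. Let $x'$ be the child of $x$ towards the mirror. The matching gives coefficient $q_{j,0}+\eta$ to $T_{x'}$, coefficient $q_{j,0}-\eta$ to $T_{\pi(x)}$, and coefficient $q_{j,0}$ to the other neighbors. Proposition D.4 gives $T_{x'}\le T_{\pi(x)}+1$. Hence $S_y\le q_{j,0}S_x+b+1$.

In each case $S_y\le qS_x+b+1$ for a constant $q\le1-\eta$ with $\Psi(q)\le q_{j,i}$. Lemma D.3 contradicts equality, proving the claim.

For $|y|>2d_1$, take the mirror at depth $d_1$ and a pair of type $(d_1,|y|-2d_1)$. The numbers $q_{d_1,i}$ decrease to zero, and $2q_{d_1,i+1}\le(2q_{d_1,i})^\beta$ for $i\ge1$. Hence $q_{d_1,i}\le C\exp(-c\beta^i)$, which gives (16). The remaining vertices are covered by enlarging $C$. ∎

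**Proposition D.6.** *The bounds (4) hold almost surely on $\mathcal C$.*

*Proof.* Quantities are evaluated at time $t_n$ unless otherwise indicated, and $n$ is now any large integer.

*The radius.* If $x\ne o$ has label $i$, the probability that it is visited before $S_x$ exceeds $i^{-2}$ is at most $2i^{-2}$. A child $x$ of $y$ has label at most $(b+1)V_{\iota(y)}=\iota(y)^{o(1)}$. So, with finitely many exceptions, a visit to $x$ requires

$$
T_y(\sigma_x)=S_x(\sigma_x)\ge2e_y.
$$

We have $e_y\ge1/n$ and $T^*\le Cn^{1-\rho}$. Thus (16) shows that $\beta^{|x|}\le C\log n$ for every vertex visited by step $n$.

*The upper bound.* Let $Z^*=\max_xZ_x$. From (16) and Lemma A.2 (i),

$$
Z_x\le Ce^{-c\beta^{|x|}}Z^*+K. \tag{17}
$$

For visited $x$, the radius bound allows us to absorb $K$ into $ne^{-c\beta^{|x|}}$ by decreasing $c$. This is the upper bound in (4).

*The lower bound.* Summing (17) over visited vertices gives $n\le CZ^*+KV_n$, so $Z^*\ge cn$. By (17) the maximum is attained in a ball of fixed radius. Repeated use of (7) shows that, in any fixed ball, all levels are bounded below by a constant multiple of $n$.

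For $k\ge d_0$ put

$$
D_k=\max_{|x|=k,\ v\sim x}\log(Z_v/Z_x),\qquad\ell_k=\max_{|x|=k}\log(n/Z_x).
$$

Both are bounded in $n$ when $k=d_0$. Let $y$ be a child of a vertex $x$ of depth $k$. By (7), $Z_y+K\ge cZ_xe^{-\beta D_k}$. By Lemma D.2 (i), the children of $y$ have levels at most $CZ_x+K$. As long as $\ell_k+\beta D_k+C\le\frac12\log n$ and $\ell_k\le\frac12\log n$, the terms $K$ can be absorbed, and

$$
D_{k+1}\le\beta D_k+C,\qquad\ell_{k+1}\le\ell_k+\beta D_k+C.
$$

By induction there is $C_1$ such that $Z_x\ge n\exp(-C_1\beta^{|x|})$ whenever $C_1\beta^{|x|}\le\frac12\log n$. Since $L_n(x)\ge Z_x-2$, the lower bound in (4) follows with $C=2C_1+1$. ∎

## E From Positive Probability to Probability One

**Proof of Theorem 2.2 (ii).** Consider the initial condition with level two on an infinite ray starting at $o$, and level one elsewhere. By Corollary C.3 and Proposition D.6, there are deterministic constants $p_0>0$ and $C$ such that the following holds for all $n\ge3$. With

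$$
\ell=\lceil\log\log n/\log\beta+C\rceil,
$$

this walk stays within distance $\ell-1$ of its starting point for $n$ steps with probability at least $p_0$.

Return to the initial condition (A2). For $k\le n$ let $E_k$ be the event that step $k$ is a discovery, the next $\ell$ steps lead away from the root, and the following $n$ steps stay within distance $\ell-1$ of the vertex so reached.

Suppose step $k$ discovers $x$. The subtree below $x$ is unvisited, so the $\ell$ outward steps have conditional probability at least $3^{-\ell}/w_{\pi(x)}(\sigma_x)$. After them, the levels within distance $\ell$ of the walk agree with the ray configuration, up to an automorphism of the tree. Therefore

$$
\sum_{k\le n}\mathsf P(E_k)\ge p_03^{-\ell}\,\mathsf E[\Gamma_n].
$$

If $E_k$ occurs, all discoveries at steps $k,\dots,n$ lie in one ball of radius $\ell$. Hence at most $b^{\ell+1}$ of the events $E_1,\dots,E_n$ occur. It follows that

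$$
\mathsf E[\Gamma_n]\le b^{\ell+1}3^\ell/p_0\le(\log n)^C.\qquad∎
$$

**Proof of Theorem 2.1.** Apply Markov's inequality to Theorem 2.2 (ii) along powers of two. Since $\Gamma_n$ is nondecreasing, $1+\Gamma_n=n^{o(1)}$ almost surely. Theorem 2.2 (i) then gives $\mathsf P(\mathcal C)=1$, and Proposition D.6 gives (4). ∎

## F Exponents At Most One Half

We use two standard facts. The first is Lévy's extension of the Borel–Cantelli lemma: if $A$ and $\widehat A$ are as in (6), then almost surely they diverge together, and $A\sim\widehat A$ when they do. The second is that the adjacency operator $\mathsf A$ of a regular tree has an absolutely continuous spectral measure at each vertex [9].

**Proof of Theorem 2.3.** Work on the event that some vertex $x_0$ has positive lower frequency, and let $n$ denote the current step. By Lévy's lemma, if either $Z_x$ or $S_x$ diverges then

$$
Z_x^{1-\rho}\sim(1-\rho)S_x,\qquad Z_x\le(b+o(1))n^\rho T_x.
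$$

Hence $T_{x_0}\ge cn^{1-\rho}$, and the neighbors of $x_0$ have positive lower frequency. By induction, $Z_x\asymp n$ and $T_x\asymp n^{1-\rho}$ for each fixed $x$.

Fix a vertex $z$ and an edge $xy$, and take $\phi=w_z$ in Lemma B.1. The jumps $w_zr_{xy}$ tend to zero. Also $r_{xy}\le Cw_z^{-2}$, so $D^\phi$ is bounded. Apply Lévy's lemma to each direction of the edge. It shows that $\int w_z\,d\tau_x\sim\int w_z\,d\tau_y$ if either integral diverges. Following the path from $z$ to $o$, we obtain

$$
T_z\sim\int w_z\,d\tau_o\sim\int\big((1-\rho)S_z\big)^\beta d\tau_o. \tag{18}
$$

*Case $\rho<1/2$.* Here $\beta<1$. Put $v_z=\liminf T_z/T_o$, and choose $C\ge1$ with $S_o\le CT_o$ eventually. Since $S_z\ge T_{\pi(z)}$, the relation (18) gives $v_z\ge(v_{\pi(z)}/C)^\beta$. As $v_o=1$, it follows that $v_z\ge C^{-\beta/(1-\beta)}$ for all $z$. All vertices then have lower frequency above one positive constant, which is impossible.

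*Case $\rho=1/2$.* Regard $\widetilde T_z=1+\frac12\int S_z\,d\tau_o$ as a function of $\tau=\tau_o$. By (18), $\widetilde T_z\sim T_z$ and $\widetilde T_z'=(\frac12+o(1))(\mathsf A\widetilde T)_z$. Each $\log\widetilde T_z$ has bounded derivative, so $\tau_o\to\infty$.

By the Arzelà–Ascoli theorem and a diagonal argument, along some sequence $\tau\to\infty$ the functions $\widetilde T_z(\tau+\cdot)/\widetilde T_o(\tau)$ converge locally uniformly, for every $z$. The limit is a positive solution of $f'=\frac12\mathsf Af$.

For a child $z'$ of $z$ we have $T_z^2\le S_{z'}^2\sim4Z_{z'}$. Fatou's lemma and $T_o^2\asymp n$ therefore give

$$
\|f(s)\|_{\ell^2}\le Cf_o(s)\qquad\text{for all }s\ge0. \tag{19}
$$

In particular $f(s)=e^{s\mathsf A/2}f(0)$ in $\ell^2$. As $s\to\infty$, the spectral measure of $f(s)/\|f(s)\|_{\ell^2}$ concentrates at the top point $\lambda$ of its support. Let $\mu_o$ be the spectral measure at $o$. By the Cauchy–Schwarz inequality, for every $\eta>0$,

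$$
\limsup_{s\to\infty}\frac{f_o(s)}{\|f(s)\|_{\ell^2}}\le\mu_o([\lambda-\eta,\lambda])^{1/2}.
$$

Since $\mu_o$ has no atoms, the left side is zero. This contradicts (19). ∎
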